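\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand\E{\mathbb E}
\newcommand\Pb{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\soft}{soft}
\DeclareMathOperator{\sgn}{sgn}

\title{Non-asymptotic Optimal Prediction in Functional Linear Models:\\ the Price of an Unknown Eigenbasis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In functional linear regression the slope is usually described by its coefficients in the eigenbasis of the covariance operator, although this basis is unknown. For Gaussian curves and noise, we determine what this ignorance costs. Given any eigenvalues, any bounds on the coefficients and any sample size, an explicit formula gives the minimax prediction risk, truncated at the noise variance, up to universal constants. No spacing, decay or smoothness condition is needed. One fully data-driven principal component regression attains this risk in all these problems at once, up to a parametric remainder and a factor $\ln n$ when the signal-to-noise ratio is bounded. That factor is unavoidable. The predictor is therefore nearly minimax over every class defined by eigenvalues and coefficient sizes. For sparse slopes, the price of the unknown basis can be a power of $n$, and we find the regularity threshold at which it disappears. The main tool is an inequality for empirical eigenvectors which holds for every spectrum and replaces perturbation theory.
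\end{abstract}

\section*{Introduction}

Predicting a real response from a curve is a basic task of functional data analysis. We consider the functional linear model
\begin{equation}\label{model}
Y=\ip\beta X+\varepsilon ,
\end{equation}
where $X$ is a centred random element of a separable Hilbert space $\mathbb H$, the slope $\beta\in\mathbb H$ is unknown, and the noise $\varepsilon$ is independent of $X$ with variance $\sigma^2>0$. Let $(\lambda_j,\psi_j)_{j\ge1}$ be the eigenelements of the covariance operator $\Gamma$ of $X$, and put $\theta_j=\sqrt{\lambda_j}\ip\beta{\psi_j}$. If the $\psi_j$ were known, the natural benchmark with $n$ observations would be the ideal risk
\begin{equation}\label{ideal}
\sum_{j\ge1}\min(\theta_j^2,\sigma^2/n)
\end{equation}
of Donoho and Johnstone \cite{DJ}. In the sequence model this is the order of the minimax risk over the hyperrectangle with corner $\theta$ (Donoho \textit{et al.} \cite{DLM}). Functional Principal Component Regression (FPCR) replaces the $\psi_j$ by empirical eigenfunctions. This raises two questions. How much must any method lose because the basis is unknown? Does FPCR lose more than that?

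The literature answers them for regular problems. Minimax rates are given by Cai and Hall \cite{CH}, Hall and Horowitz \cite{HH} and Cardot and Johannes \cite{CJ}, and adaptive estimators by Comte and Johannes \cite{CoJ} and Cai \textit{et al.} \cite{CZZ}. Our starting point is the work of Brunel, Mas and Roche \cite{BMR}, who select the number of empirical components by penalization. They prove an oracle inequality whose bias term involves the random empirical projectors. They deduce optimal rates over ellipsoids of regularity $r$, for eigenvalues which decrease exponentially, or like $j^{-a}$ with $a+r>2$. Wahl \cite{W18} and Hucker and Wahl \cite{HW} compare FPCR with its population version under weaker conditions. In these works the optimal rates are those of a known basis, and the signal is carried by the leading components. It is an old objection that components of small variance may matter (Jolliffe \cite{Jo}), and this motivates supervised alternatives such as partial least squares (Delaigle and Hall \cite{DH}).

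Another line of work compares methods problem by problem. Dhillon \textit{et al.} \cite{DFKU} compare principal component regression with ridge regression for a fixed design. Kim \textit{et al.} \cite{Kim} recently showed that, suitably tuned, it dominates all monotone spectral filters for a random design. When the dimension is proportional to $n$, Green and Romanov \cite{GR} compute its limiting risk and Lu \textit{et al.} \cite{LGH} study optimal spectral shrinkage. These comparisons take place within families of spectral estimators.

In this paper we answer both questions for Gaussian curves, for every spectrum and against all predictors. For a finite set $S$ of indices and a nonnegative sequence $b\in\ell^2$, define
\begin{equation}\label{Phi}
L_j(S)=\sum_{l\notin S}\frac{\lambda_l^2}{(\lambda_j-\lambda_l)^2},\qquad
\Phi_n(\lambda,b)=\inf_{S}\Big\{\frac{\sigma^2|S|}{n}+\sum_{j\ge1}b_j^2\min\Big(1,\frac{L_j(S)}n\Big)\Big\}.
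\end{equation}
A term with zero denominator is infinite, so that $L_j(S)=\infty$ for $j\notin S$. Each retained component costs $\sigma^2/n$ and each discarded one costs $b_j^2$, as in (\ref{ideal}). In addition, a retained component leaks a fraction $L_j(S)/n$ of its energy towards the discarded ones. We prove that $\Phi_n(\lambda,b)$ is the order of the minimax risk when $|\theta_j|\le b_j$ and the eigenbasis is unknown, and that a thresholded FPCR nearly attains it without knowing $\lambda$, $b$ or $\sigma$.

The predictor is defined in Section~\ref{sec:def}. Section~\ref{sec:main} contains the oracle inequality, the minimax theorem and the resulting rates. Section~\ref{sec:comp} compares FPCR with other procedures. The remaining proofs are in Section~\ref{sec:proofs} and in the Appendix.

\section{Definition of the predictor}\label{sec:def}

We observe independent copies $(X_k,Y_k)$, $1\le k\le n$, of $(X,Y)$ and a further independent curve $X_0$, whose response $Y_0$ is hidden. Set $N=n+1$. The coordinates of $\R^N$ corresponding to the curves are numbered from $0$ to $n$. We write $|\cdot|$ for Euclidean norms and for cardinalities. The letters $c,C$ denote positive universal constants which may change from line to line.

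\subsection{Principal components}

We include the new curve in the principal component analysis. This device is borrowed from online regression (Vovk \cite{Vo}, Azoury and Warmuth \cite{AW}). Let $(\hat\lambda_i,\hat\psi_i)_{1\le i\le N}$ be the eigenelements of $N^{-1}\sum_{k=0}^nX_k\otimes X_k$ with positive eigenvalue. The normalized scores
\[
v_i(k)=\ip{X_k}{\hat\psi_i}\big/(N\hat\lambda_i)^{1/2}
\]
form an orthonormal eigenbasis $(v_i)$ of the Gram matrix $K=(\ip{X_k}{X_{k'}})_{0\le k,k'\le n}$, with eigenvalues $\kappa_i=N\hat\lambda_i$. With $\soft_T(x)=\sgn(x)(|x|-T)_+$, define
\begin{equation}\label{pred}
\hat z_i=\sum_{k=1}^nY_kv_i(k),\qquad \widetilde Y=\sum_{i=1}^N\soft_T(\hat z_i)\,v_i(0).
\end{equation}
Keeping the first $m$ coefficients $\hat z_i$ instead of thresholding would give the usual FPCR formula.

\subsection{Selection with known noise variance}

If $\sigma$ is known we take $T=T_0:=4\sigma\sqrt{\ln N}$.

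\subsection{Selection with unknown noise variance}

Otherwise, following \cite{DJ}, we let $\hat\sigma$ be a median of $|\hat z_1|,\dots,|\hat z_N|$ and take $T=32\,\hat\sigma\sqrt{\ln N}$. Our results on $\widetilde Y$ hold for both choices. The numerical constants are not optimized.

\section{Main results}\label{sec:main}

A predictor $\hat Y$ is any measurable function of the sample, of $X_0$ and possibly of independent auxiliary variables. Its risk is
\[
\mathcal R(\hat Y;\Gamma,\beta)=\E\big(\hat Y-\ip\beta{X_0}\big)^2 .
\]
For $\hat Y=\ip{\hat\beta}{X_0}$, with $\hat\beta$ computed from the sample, this is the usual prediction error $\E\|\Gamma^{1/2}(\hat\beta-\beta)\|^2$.

\subsection{Assumptions}

The following two assumptions hold throughout.
\begin{description}
\item[H1] The noise $\varepsilon$ is centred Gaussian.
\item[H2] The space $\mathbb H$ is infinite-dimensional, and $X$ is centred Gaussian with eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$, $\sum_j\lambda_j<\infty$.
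\end{description}
Eigenvalues may be repeated or clustered, and all parameters may depend on $n$.

The vectors $\xi_j=(\ip{X_k}{\psi_j}/\sqrt{\lambda_j})_{0\le k\le n}$ are independent and standard Gaussian in $\R^N$, and
\begin{equation}\label{gram}
K=\sum_{j\ge1}\lambda_j\xi_j\xi_j^\top,\qquad f:=(\ip\beta{X_k})_{0\le k\le n}=\sum_{j\ge1}\theta_j\xi_j .
\end{equation}
Almost surely $K$ is positive definite with simple eigenvalues, and this remains true if finitely many terms are removed. We write $\Phi_n(S;\lambda,b)$ for the expression between braces in (\ref{Phi}), and $\bar\theta=(|\theta_j|)_{j\ge1}$.

\subsection{Upper bound on the empirical bias}

We first show that any set of population components can be replaced by at most twice as many empirical components. Put $\mu_i=\ip f{v_i}$.

\begin{proposition}\label{prop:bias}
Let $n\ge32$ and $|S|\le N/4$. Let $P$ be the orthogonal projector onto $\{\xi_l:l\in S\}^\perp$, and let $\hat S=\{i:|Pv_i|^2\le1/2\}$. Then $|\hat S|\le2|S|$, and $B:=\sum_{i\notin\hat S}\mu_i^2$ satisfies
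\[
\frac{\E B}{N}\le C\sum_{j\ge1}\theta_j^2\min\Big(1,\frac{L_j(S)}n\Big).
\]
\end{proposition}

The key is the following lemma, proved in the Appendix.

\begin{lemma}\label{lem:key}
Let $K_0$ be a deterministic symmetric $N\times N$ matrix with simple eigenvalues, let $\xi,\eta$ be independent standard Gaussian vectors, and let $w:\R\to[0,\infty)$ be measurable. For $x,y>0$, let $(\kappa_i,v_i)$ be the eigenelements of $K_0+x\xi\xi^\top+y\eta\eta^\top$, and set
\[
W(x,y)=\E\sum_iw(\kappa_i)\big(x^2\ip\xi{v_i}^2+y^2\ip\eta{v_i}^2\big).
\]
If $x\ne y$ and $\mathcal I$ is the closed interval with endpoints $x$ and $y$, then
\[
\E\sum_iw(\kappa_i)\ip\xi{v_i}^2\ip\eta{v_i}^2\le\frac{C}{(x-y)^2}\sup_{x',y'\in\mathcal I}W(x',y').
\]
\end{lemma}

\begin{remark}
The factor $(x-y)^{-2}$ is the one predicted by first-order perturbation theory. Perturbation expansions require conditions on the whole spectrum \cite{MR,JW}. For polynomial eigenvalues, they describe individual eigenfunctions only up to an index of about $\sqrt n$. A similar factor appears in the limiting overlaps of Ledoit and P\'ech\'e \cite{LP}. In Lemma~\ref{lem:key} the rest of the spectrum, represented by $K_0$, is arbitrary.
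\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
Since $\sum_i(1-|Pv_i|^2)=|S|$, we have $|\hat S|\le2|S|$. Changing the sign of one vector $\xi_j$ preserves the joint law and changes neither $K$ nor $P$. Hence the cross terms vanish and $\E B=\sum_j\theta_j^2\,\E\sum_{i\notin\hat S}\ip{\xi_j}{v_i}^2$. Each expectation in this sum is at most $N$. Fix $j$, and write $L_j=L_j(S)$ and $m=\lfloor N/4\rfloor$. It suffices to prove that
\begin{equation}\label{goal}
\E\sum_i\ip{\xi_j}{v_i}^2|Pv_i|^2\le CL_j\qquad\text{when }L_j<m.
\end{equation}
In this case $j\in S$ and $\lambda_l\neq\lambda_j$ for all $l\notin S$.

\emph{Step 1: the small eigenvalues.} Let $S_1$ index the $m$ largest eigenvalues outside $S$, let $S_2$ contain the other indices outside $S$, and put $\lambda_*=\max_{l\in S_2}\lambda_l$. The $l$-th term of $L_j$ is at least $\min(1,\lambda_l^2/\lambda_j^2)$. As $L_j<m$, it follows that $\lambda_*<\lambda_j$ and
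\[
m\lambda_*^2+\sum_{l\in S_2}\lambda_l^2\le\lambda_j^2L_j .
\]
Set $\tau=\sum_{l\in S_2}\lambda_l$ and $Z=\sum_{l\in S_2}\lambda_l(\xi_l\xi_l^\top-I)$, and let $\zeta$ be the operator norm of $Z$. For a unit vector $x$, \cite[Lemma 1]{LM} gives $|x^\top Zx|\le2(t\sum_{S_2}\lambda_l^2)^{1/2}+2\lambda_*t$ with probability at least $1-2e^{-t}$. A union bound over a $1/4$-net of the sphere with at most $9^N$ points yields
\begin{equation}\label{zeta}
\E\zeta^2\le C\Big(N\sum_{l\in S_2}\lambda_l^2+N^2\lambda_*^2\Big)\le CN\lambda_j^2L_j .
\end{equation}

\emph{Step 2: the weight.} Take $w(\kappa)=((\kappa-\tau)^2+\zeta^2)^{-1}$. Let $(\xi_l^*)_{l\in S\cup S_1}$ be the basis dual to $(\xi_l)_{l\in S\cup S_1}$ in the span of these vectors. Then $|\xi_l^*|^{-2}$ is chi-squared with $N-|S|-m+1>N/2$ degrees of freedom, and it is independent of $\zeta$. In particular $\E|\xi^*_l|^8\le CN^{-4}$. Since $\lambda_l\xi_l=(K-\tau I-Z)\xi_l^*$, we have
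\[
\lambda_l\ip{\xi_l}{v_i}=(\kappa_i-\tau)\ip{\xi_l^*}{v_i}-\ip{Z\xi_l^*}{v_i},
\]
and therefore
\begin{equation}\label{dual}
\sum_iw(\kappa_i)\lambda_l^2\ip{\xi_l}{v_i}^2\le4|\xi_l^*|^2,\qquad l\in S\cup S_1.
\end{equation}
This holds whatever positive values are given to the eigenvalues indexed by $S\cup S_1$.

For $l\in S_1$ put $Q_l=\sum_iw(\kappa_i)\ip{\xi_j}{v_i}^2\ip{\xi_l}{v_i}^2$. Apply Lemma~\ref{lem:key} to $(\xi_j,\xi_l)$, conditionally on all other vectors. By (\ref{dual}), the supremum of $W$ is at most the conditional expectation of $4|\xi_j^*|^2+4|\xi_l^*|^2$. Thus
\begin{equation}\label{Q}
\E Q_l\le\frac{C}{N(\lambda_j-\lambda_l)^2}.
\end{equation}

\emph{Step 3: conclusion.} Let $D$ be the squared operator norm of the matrix with columns $\xi_l$, $l\in S_1$. The eigenvalue equation gives $(\kappa_i-\tau)Pv_i=P\big(\sum_{l\in S_1}\lambda_l\ip{\xi_l}{v_i}\xi_l+Zv_i\big)$. Hence
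\[
|Pv_i|^2\le w(\kappa_i)\Big(2D\sum_{l\in S_1}\lambda_l^2\ip{\xi_l}{v_i}^2+3\zeta^2\Big),
\]
and by (\ref{dual}),
\[
\sum_i\ip{\xi_j}{v_i}^2|Pv_i|^2\le2\sum_{l\in S_1}\lambda_l^2DQ_l+12\,\zeta^2|\xi_j^*|^2/\lambda_j^2 .
\]
By (\ref{zeta}) the last term has expectation at most $CL_j$. Standard bounds for Gaussian matrices give $\Pb(D>9N)\le e^{-N/2}$ and $\E D^4\le CN^4$. Moreover, (\ref{dual}) implies
\[
Q_l\le4\big(|\xi_j^*|^2|\xi_l|^2+|\xi_l^*|^2|\xi_j|^2\big)/\max(\lambda_j,\lambda_l)^2 .
\]
We use (\ref{Q}) on $\{D\le9N\}$ and H\"older's inequality on its complement. This gives
\[
\E[DQ_l]\le C(1+Ne^{-N/8})(\lambda_j-\lambda_l)^{-2},
\]
and (\ref{goal}) follows.
\end{proof}

\subsection{Oracle inequality}

Let $\rho=\E[Y^2]/\sigma^2$, which is one plus the signal-to-noise ratio.

\begin{theorem}\label{thm:oracle}
For every $\Gamma$, every $\beta\in\mathbb H$ and every $n\ge32$,
\[
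\mathcal R(\widetilde Y;\Gamma,\beta)\le C(\ln n+\rho)\Big(\Phi_n(\lambda,\bar\theta)+\frac{\E[Y^2]}n\Big).
\]
\end{theorem}

\begin{remark}
The right-hand side contains only population quantities. The constant is universal, and the remainder involves neither $\|\beta\|$ nor the trace of $\Gamma$. The bound is therefore also informative in high-dimensional problems where these quantities are large.
\end{remark}

\paragraph{Sketch of proof.}
In the basis $(v_i)$ the $N$ responses follow a Gaussian sequence model, whose mean is approximately sparse by Proposition~\ref{prop:bias}. The new curve corresponds to a uniformly distributed direction. The error at this curve is thus comparable to the average error of thresholding. It remains to control the effect of the missing response.

\begin{proof}
Give the $v_i$ independent uniform signs, which does not change $\widetilde Y$. Put $u_i=v_i(0)$, $g_i=\sigma^{-1}\sum_{k=0}^n\varepsilon_kv_i(k)$ and $z=\mu+\sigma g$. Then
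\[
\ip\beta{X_0}=\ip u\mu,\qquad Y_0=\ip uz,\qquad\hat z=z-Y_0u,
\]
and $|z|^2/(\rho\sigma^2)$ is chi-squared with $N$ degrees of freedom.

First fix $S$ with $|S|\le N/8$, and take $\hat S$ and $B$ from Proposition~\ref{prop:bias}. By Lemma~\ref{lem:inv} in Section~\ref{sec:proofs}, $u$ is uniform on the unit sphere, $g$ is standard Gaussian, and $u$, $g$, $(\mu,\hat S)$ are independent. We write $\E_u$ for integration in $u$ alone, and recall that $\E_u\ip ux^4\le3|x|^4/N^2$. By Lemma~\ref{lem:T},
\begin{equation}\label{T}
\Pb(T<T_0)\le Ce^{-cN},\qquad T^2\le C\ln N\Big(\sigma^2+\frac{B+\sigma^2|g|^2+Y_0^2}{N}\Big).
\end{equation}
Since $|\widetilde Y|\le|\hat z|\le|z|$, the Cauchy--Schwarz inequality shows that $\{T<T_0\}$ contributes at most $C\rho\sigma^2/N$ to the risk. On $\{T\ge T_0\}$ the error equals $D_1+D_2$, where
\[
D_1=\ip u{\soft_T(z)-\mu},\qquad D_2=\ip u{\soft_T(z-Y_0u)-\soft_T(z)} .
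\]
We set $D_1=D_2=0$ outside this event.

\emph{Bound on $D_1$.} Write
\begin{equation}\label{D1}
D_1=\sum_{i\notin\hat S}u_i\soft_T(z_i)-\sum_{i\notin\hat S}u_i\mu_i+\sigma\sum_{i\in\hat S}u_ig_i-\sum_{i\in\hat S}u_i\sgn(z_i)\min(|z_i|,T).
\end{equation}
The two middle sums have second moments at most $\E B/N$ and $2\sigma^2|S|/N$. In the other two, $T$ may depend on $u$. Order the indices by decreasing $|z_i|$. For a fixed vector $x$ and any nonincreasing weights $\omega_i\in[0,1]$, Abel summation gives
\[
\Big|\sum_i\omega_ix_iu_i\Big|\le U(x):=\max_m\Big|\sum_{i\le m}x_iu_i\Big| .
\]
Given their moduli, the $u_i$ have independent uniform signs, so Doob's inequality gives $\E_uU(x)^4\le C|x|^4/N^2$.

The first sum in (\ref{D1}) has this form with $x_i=\soft_{T_0}(z_i)\one_{i\notin\hat S}$ and $\omega_i=(|z_i|-T)_+/(|z_i|-T_0)_+$, where $0/0=0$. Here $|x_i|\le|\mu_i|+(\sigma|g_i|-T_0)_+$, so that $\E|x|^2\le2\E B+C\sigma^2$. The modulus of the last sum is at most $TU(x')$ with $x_i'=\sgn(z_i)\one_{i\in\hat S}$. Its second moment is at most $C(|S|/N)\,\E(\E_uT^4)^{1/2}$. By (\ref{T}) we obtain
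\begin{equation}\label{D1b}
\E D_1^2\le C\,\frac{\E B+\sigma^2}{N}+C\,\frac{|S|\ln N}{N}\Big(\sigma^2+\frac{\E B+\rho\sigma^2}N\Big).
\end{equation}

\emph{Bound on $D_2$.} Let $A=\{i:|z_i|>T_0/2\}$. Soft thresholding is $1$-Lipschitz. Both thresholded values vanish when $i\notin A$ and $|Y_0u_i|\le T_0/2$. Hence
\[
|D_2|\le|Y_0|\sum_{i\in A}u_i^2+\frac{2Y_0^2}{T_0}\sum_i|u_i|^3 .
\]
Since $(\sum|u_i|^3)^2\le\sum u_i^4$ and $\E(\sum u_i^4)^2\le CN^{-2}$, the second term has second moment at most $C\rho^2\sigma^2/N$. For the first term, splitting according to whether $|z|^2\le2N\rho\sigma^2$ gives
\[
\E\Big[Y_0^2\sum_{i\in A}u_i^2\Big]\le\frac{3\,\E[|z|^2|A|]}{N^2}\le\frac{C\rho\sigma^2(\E|A|+1)}N .
\]
If $i\in A$, then $|\mu_i|>\sigma/2$ or $|g_i|>\frac32\sqrt{\ln N}$. Thus $\E|A|\le2|S|+4\E B/\sigma^2+1$, and
\begin{equation}\label{D2b}
\E D_2^2\le C\rho\,(\sigma^2|S|+\E B+\rho\sigma^2)/N .
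\end{equation}
By (\ref{D1b}), (\ref{D2b}) and Proposition~\ref{prop:bias}, the theorem holds with $\Phi_n(S;\lambda,\bar\theta)$ in place of $\Phi_n(\lambda,\bar\theta)$.

Finally, (\ref{D1b}) for the empty set and the bound $|D_2|\le|Y_0|$ show that the risk is always at most $C\rho\sigma^2$. This covers the sets with $|S|>N/8$, for which $\Phi_n(S;\lambda,\bar\theta)\ge\sigma^2/8$.
\end{proof}

\subsection{Minimax risk}

Let $\mathcal C(\lambda,b)$ be the set of pairs $(\Gamma,\beta)$ such that, for some orthonormal basis $(\psi_j)$,
\[
\Gamma=\sum_j\lambda_j\,\psi_j\otimes\psi_j\qquad\text{and}\qquad\sqrt{\lambda_j}\,|\ip\beta{\psi_j}|\le b_j\quad\text{for all }j.
\]
Define
\[
M_n(\lambda,b)=\inf_{\hat Y}\ \sup_{(\Gamma,\beta)\in\mathcal C(\lambda,b)}\mathcal R(\hat Y;\Gamma,\beta).
\]
The infimum runs over all predictors, and they may depend on $\lambda$, $b$ and $\sigma$.

\begin{theorem}\label{thm:minimax}
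For all $n\ge1$, all eigenvalues $\lambda$ and all nonnegative $b\in\ell^2$,
\[
M_n(\lambda,b)\ge c\,\Phi_n(\lambda,b).
\]
If $\Phi_n(\lambda,b)<\sigma^2/32$, then $M_n(\lambda,b)\le C\,\Phi_n(\lambda,b)$. In particular, without any restriction,
\[
c\min\big(\Phi_n(\lambda,b),\sigma^2\big)\le\min\big(M_n(\lambda,b),\sigma^2\big)\le C\min\big(\Phi_n(\lambda,b),\sigma^2\big).
\]
\end{theorem}

The proof is given in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\begin{remark}
When $\Phi_n\ge\sigma^2/32$, the zero predictor gives $M_n\le|b|^2\le32(|b|^2/\sigma^2)\Phi_n$. Thus $M_n$ and $\Phi_n$ are always of the same order if the signal-to-noise ratio is bounded.
\end{remark}

\subsection{Convergence rates}

Take $\lambda_j=j^{-a}$ with $a>1$. For $r\ge0$, let $\mathcal W_r^R$ be the set of pairs $(\Gamma,\beta)$ with these eigenvalues, an arbitrary eigenbasis, and $\sum_jj^r\ip\beta{\psi_j}^2\le R^2$. Let $\mathcal W_r^R(k)$ be the subset where at most $k$ coefficients $\theta_j$ are nonzero. In this subsection, the constants hidden in $\lesssim$ and $\asymp$ depend on $a,r,R,\sigma$ only.

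\begin{theorem}\label{thm:rates}
Put $s=a+r$ and let $n$ be large enough.
\begin{description}
\item[Regular case.] If $s\ge2$, then for every $(\Gamma,\beta)\in\mathcal W_r^R$,
\[
\mathcal R(\widetilde Y;\Gamma,\beta)\lesssim\ln n\,\Big(\sum_j\min(\theta_j^2,\sigma^2/n)+\frac1n\Big).
\]
\item[Rough case.] If $s<2$ and $1\le k\le n^{1-s/2}$, then
\[
\Big(\frac k{n^2}\Big)^{\frac s{s+2}}\lesssim\inf_{\hat Y}\sup_{\mathcal W_r^R(k)}\mathcal R(\hat Y;\Gamma,\beta)\le\sup_{\mathcal W_r^R(k)}\mathcal R(\widetilde Y;\Gamma,\beta)\lesssim\ln n\,\Big(\frac k{n^2}\Big)^{\frac s{s+2}} .
\]
\end{description}
\end{theorem}

\begin{remark}
With a known basis, the rate over $\mathcal W_r^R(k)$ is $k/n$ up to a logarithm. In the rough case, a slope proportional to a single eigenfunction already costs $n^{-2s/(s+2)}$, for any method. The value $a+r=2$, which appears in \cite{BMR} as a condition of the proof, is thus exactly the threshold from which the ideal risk (\ref{ideal}) can be attained up to a logarithm.
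\end{remark}

\begin{proof}
On $\mathcal W_r^R$ we have $\sum_j j^s\theta_j^2\le R^2$ and $\rho\le1+R^2/\sigma^2$. Since $\lambda_l/|\lambda_j-\lambda_l|=|1-(l/j)^a|^{-1}$,
\begin{equation}\label{gaps}
\frac{\lambda_l}{|\lambda_j-\lambda_l|}\le\frac{j}{|j-l|}\quad(l\ne j),\qquad
\frac{\lambda_l}{|\lambda_j-\lambda_l|}\ge\frac{j}{a(j-l)}\quad(l<j).
\end{equation}
If $s\ge2$, take $S=\{j:\theta_j^2>\sigma^2/n\}$. Then $L_j(S)\le4j^2$ for $j\in S$, so $\Phi_n$ exceeds (\ref{ideal}) by at most $4R^2/n$. Theorem~\ref{thm:oracle} concludes.

If $s<2$, put $J=(n^2/k)^{1/(s+2)}\ge\sqrt n$ and $h=\lceil J^2/n\rceil$. Then $kh/n\asymp J^{-s}$, which is the claimed rate. For the upper bound, let $S$ consist of the indices within distance $h$ of some $j\le J$ with $\theta_j\ne0$. For such $j$ we have $L_j(S)\le2j^2/h$. Hence
\[
\Phi_n\lesssim kh/n+J^{-s}+J^{2-s}/(nh)\lesssim J^{-s},
\]
and Theorem~\ref{thm:oracle} applies.

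For the lower bound, note that $kh\lesssim n^{1-s/2}=o(J)$ because $s>1$. We can therefore choose $k$ indices $j\in(J/2,J]$ whose windows $\{j-2h,\dots,j-1\}$ are disjoint. Set $b_j^2=R^2J^{-s}/k$ at these indices and $b_j=0$ elsewhere, so that $\mathcal C(\lambda,b)\subset\mathcal W_r^R(k)$. Consider any $S$ and any chosen index $j$. Either $S$ contains $h$ points of the window of $j$, or (\ref{gaps}) gives $L_j(S)\ge j^2/(4a^2h)\gtrsim n$. Thus $\Phi_n(\lambda,b)\gtrsim k\min(h/n,J^{-s}/k)\gtrsim J^{-s}$, and Theorem~\ref{thm:minimax} concludes.
\end{proof}

\begin{remark}
The factor $\ln n$ in Theorem~\ref{thm:oracle} cannot be reduced by any predictor. Fix $\Gamma$ with $\lambda_j=j^{-2}$. Consider the slopes with one nonzero coefficient $\theta_j=(c_0\sigma^2\ln n/n)^{1/2}$, at an index $j\le n^{1/4}$. By (\ref{gaps}), each has $\Phi_n\le C\sigma^2/n$, and $\rho\le2$. The Kullback--Leibler divergence between any two of these models is $c_0\ln n$. For small $c_0$ and large $n$, Fano's lemma \cite[Chapter 2]{Ts} shows that every predictor has risk at least $c\sigma^2\ln n/n$ at one of them.
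\end{remark}

\section{Comparison with other procedures}\label{sec:comp}

\subsection{Arbitrary classes}

Call a class of pairs $(\Gamma,\beta)$ \emph{solid} if it is a union of sets $\mathcal C(\lambda,b)$. Examples are ellipsoids, hyperrectangles, weighted $\ell^q$ balls, and sparse or block-sparse sets in the unknown eigenbasis, combined with any conditions on the eigenvalues.

\begin{corollary}\label{cor:class}
Let $n\ge32$. For every solid class $\mathcal P$ on which $\rho\le\rho_0$,
\[
\sup_{\mathcal P}\mathcal R(\widetilde Y;\Gamma,\beta)\le C(\ln n+\rho_0)\Big(\inf_{\hat Y}\sup_{\mathcal P}\mathcal R(\hat Y;\Gamma,\beta)+\frac{\rho_0\sigma^2}n\Big).
\]
\end{corollary}

\begin{proof}
Each point of $\mathcal P$ lies in a set $\mathcal C(\lambda,\bar\theta)\subset\mathcal P$. By Theorem~\ref{thm:minimax}, the minimax risk over $\mathcal P$ is at least $c\Phi_n(\lambda,\bar\theta)$. Apply Theorem~\ref{thm:oracle}.
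\end{proof}

On such classes, no supervised construction of the basis can improve on the rate of $\widetilde Y$ by more than a logarithm, down to the parametric rate. Larger gains require information on the position of $\beta$ in $\mathbb H$ that does not come from $\Gamma$, such as the reproducing kernel used by Cai and Yuan \cite{CY}. On the ellipsoids treated in \cite{BMR}, selection among the leading components avoids the logarithm.

\subsection{Linear methods with oracle tuning}

For linear competitors, no supremum is needed. Call a predictor \emph{linear and invariant} if $\hat Y=\sum_{k=1}^n\omega_kY_k$, where the weights are functions of the Gram matrix $K$ and of independent auxiliary variables. These functions may be chosen with knowledge of the true $\lambda$, $\theta$ and $\sigma$. The family contains ridge regression, gradient descent, all spectral filters whether monotone or not, and stochastic gradient descent started at zero with any deterministic step sizes and any number of passes.

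\begin{corollary}\label{cor:lin}
For every $(\Gamma,\beta)$, every linear and invariant predictor satisfies
\[
\mathcal R(\hat Y;\Gamma,\beta)\ge M_n(\lambda,\bar\theta)\ge c\,\Phi_n(\lambda,\bar\theta).
\]
Hence, for $n\ge32$, $\mathcal R(\widetilde Y;\Gamma,\beta)\le C(\ln n+\rho)\big(\mathcal R(\hat Y;\Gamma,\beta)+\E[Y^2]/n\big)$.
\end{corollary}

\begin{proof}
Keep the weight functions fixed. By (\ref{gram}) and the symmetry of each $\xi_j$, the risk equals
\[
\sum_j\theta_j^2\,\E\Big(\sum_{k=1}^n\omega_k\xi_j(k)-\xi_j(0)\Big)^2+\sigma^2\E|\omega|^2 .
\]
It does not depend on the eigenbasis and it is nondecreasing in each $|\theta_j|$. It therefore equals the maximal risk over $\mathcal C(\lambda,\bar\theta)$. Apply Theorems~\ref{thm:minimax} and~\ref{thm:oracle}.
\end{proof}

The predictor of Section~\ref{sec:upper} is itself linear and invariant. Thus, below $\sigma^2/32$, $\Phi_n(\lambda,\bar\theta)$ is also the order of the best risk in this family at the single problem $(\Gamma,\beta)$. The competitors here are much more general than in \cite{Kim}. On the other hand, our predictors may keep components other than the leading ones, and our proofs use the Gaussian assumption in an essential way.

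\section{Proofs}\label{sec:proofs}

\subsection{Lemmas used for the oracle inequality}

We use the notation of the proof of Theorem~\ref{thm:oracle}.

\begin{lemma}\label{lem:inv}
The vector $u$ is uniform on the unit sphere, $g$ is standard Gaussian, and $u$, $g$, $(\mu,\hat S)$ are independent.
\end{lemma}

\begin{proof}
Let $V$ be the matrix with columns $v_i$. Given the curves and the signs, $g$ is an orthogonal image of a standard Gaussian vector. So it is standard Gaussian and independent of $(V,\mu,\hat S)$. For an orthogonal matrix $O$, replacing every $\xi_j$ by $O\xi_j$ preserves the joint law, and it turns $(V,\mu,\hat S)$ into $(OV,\mu,\hat S)$. Hence $V$ is Haar distributed and independent of $(\mu,\hat S)$. The vector $u$ is a row of $V$.
\end{proof}

\begin{lemma}\label{lem:T}
If $|S|\le N/8$, both thresholds satisfy (\ref{T}).
\end{lemma}

\begin{proof}
Only the case of unknown variance needs a proof. At least $N/2-|\hat S|\ge N/4$ indices outside $\hat S$ have $|\hat z_i|\ge\hat\sigma$. Hence
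\[
\hat\sigma^2\le\frac4N\sum_{i\notin\hat S}\hat z_i^2\le\frac{12}N\big(B+\sigma^2|g|^2+Y_0^2\big).
\]
Next write $\hat z_i=x_i+\sigma g_i-\varepsilon_0u_i$, where $x=\mu-\ip u\mu u$ is independent of $g$. Outside an event of probability $Ce^{-cN}$ we have $\varepsilon_0^2\le N\sigma^2/512$, and then at most $N/8$ indices satisfy $|\varepsilon_0u_i|>\sigma/8$. If moreover $\hat\sigma<\sigma/8$, at least $3N/8$ indices satisfy $|x_i+\sigma g_i|<\sigma/4$. Given $x$, these events are independent and each has probability at most $1/5$. Hoeffding's inequality gives $\Pb(T<T_0)=\Pb(\hat\sigma<\sigma/8)\le Ce^{-cN}$.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:minimax}}\label{sec:upper}

It suffices to prove that $M_n\le C\Phi_n(S;\lambda,b)$ for every $S$ with $|S|<n/32$. For $S=\emptyset$ the zero predictor does this, so we may assume $n\ge32$.

The set $\hat S$ of Proposition~\ref{prop:bias} depends on the unknown basis, and locating it by thresholding costs a logarithm. We locate the relevant components with artificial variables instead. The idea of adding exchangeable copies of the covariates is familiar from knockoffs \cite{BC}.

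\emph{Step 1: the predictor.} For $j\in S$, draw independent standard Gaussian vectors $\xi_j',\xi_j''\in\R^N$. In this subsection $(v_i)$ denotes the eigenbasis, with random signs, of the observable matrix
\[
K^+=K+\sum_{j\in S}\lambda_j\big(\xi_j'\xi_j'^\top+\xi_j''\xi_j''^\top\big),
\]
and $\mu_i=\ip f{v_i}$, $u_i=v_i(0)$. Define
\[
m_i=\sum_{j\in S}b_j\big(\ip{\xi_j}{v_i},\ip{\xi_j'}{v_i},\ip{\xi_j''}{v_i}\big)\in\R^3,\qquad y_i=m_{i,2}^2+m_{i,3}^2 .
\]
The $y_i$ are observable. Let $A$ be the set of indices with $y_i>\sigma^2$, reduced to those with the $\lfloor N/2\rfloor$ largest values if there are more. Let $\Pi$ be the orthogonal projector onto the span of $(v_i)_{i\in A}$, and put $h=\Pi_{00}=\sum_{i\in A}u_i^2$. Least squares on these components, fitted to the $n$ labelled curves, predicts
\[
\hat Y=(1-h)^{-1}\sum_{k=1}^n\Pi_{0k}Y_k .
\]
Integrating over the noise gives the conditional risk
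\[
(1-h)^{-2}\Big(\sum_{i\notin A}u_i\mu_i\Big)^2+\sigma^2\frac{h}{1-h}.
\]
As in Lemma~\ref{lem:inv}, $u$ is uniform and independent of $(\mu,A)$. Given $A$ with $|A|=q\le N/2$, the variable $h$ is $\mathrm{Beta}(q/2,(N-q)/2)$ and is independent of the direction of $(u_i)_{i\notin A}$. Hence $\E[h/(1-h)\mid A]=q/(N-q-2)$, and
\begin{equation}\label{loo}
\mathcal R(\hat Y;\Gamma,\beta)\le\frac CN\,\E\Big[\sum_{i\notin A}\mu_i^2+\sigma^2|A|\Big].
\end{equation}
A change of sign of one of the original vectors $\xi_j$ affects neither $K^+$ nor $A$. Therefore, on $\mathcal C(\lambda,b)$,
\begin{equation}\label{mono}
\E\sum_{i\notin A}\mu_i^2=\sum_j\theta_j^2\,\E\sum_{i\notin A}\ip{\xi_j}{v_i}^2\le\E\sum_{i\notin A}m_{i,1}^2+N\sum_{j\notin S}b_j^2 .
\end{equation}

\emph{Step 2: sparsity.} The matrix $K^+$ has the form (\ref{gram}), with each eigenvalue indexed by $S$ tripled. Apply Proposition~\ref{prop:bias} to the set made of the three copies of $S$, and to each coordinate of $m_i$. The sums $L_j$ are unchanged. We get one set $\hat S$, with $|\hat S|\le6|S|\le N/4$, such that $B^+=\sum_{i\notin\hat S}|m_i|^2$ satisfies
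\begin{equation}\label{Bplus}
\E B^+\le CN\sum_{j\in S}b_j^2\min(1,L_j(S)/n).
\end{equation}
Since $y_i\le|m_i|^2$, we have $\sigma^2|A|\le6\sigma^2|S|+B^+$. Put $\tau=\sigma^2+8B^+/N$. At most $N/4+N/8\le\lfloor N/2\rfloor$ indices satisfy $|m_i|^2>\tau$. Hence every index with $y_i>\tau$ belongs to $A$.

\emph{Step 3: symmetry.} Apply the same rotation of $\R^3$ to all triples $(\xi_j,\xi_j',\xi_j'')$, $j\in S$. This preserves the joint law, leaves $K^+$, $\hat S$ and $\tau$ unchanged, and rotates each $m_i$. Given $|m_i|$ and $\tau$, the vector $m_i$ is thus uniform on a sphere, and $m_{i,1}/|m_i|$ is uniform on $[-1,1]$. Since $1-\sqrt{1-x}\le x$ on $[0,1]$, the conditional probability of $\{y_i\le\tau\}$ is at most $\min(1,\tau/|m_i|^2)$. Consequently
\[
\E\sum_{i\notin A}m_{i,1}^2\le\E\sum_i\min(|m_i|^2,\tau)\le\E\big[B^++6|S|\tau\big]\le C\big(\E B^++\sigma^2|S|\big).
\]
Together with (\ref{loo}), (\ref{mono}) and (\ref{Bplus}), this bounds the risk by $C\Phi_n(S;\lambda,b)$. \qed

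\subsection{Proof of the lower bound in Theorem~\ref{thm:minimax}}\label{sec:lower}

We use a van Trees argument on the rotation group. This method is due to Wahl \cite{W22,W21}, who applied it to principal subspaces. In this subsection $\xi_j$ denotes the $j$-th normalized score of the single curve $X_0$.

\emph{Step 1: a fixed basis.} Fix $\Gamma$ and put $\hat\theta_j=\E[\hat Y\xi_j\mid\text{sample}]$. By Bessel's inequality the risk is at least $\sum_j\E(\hat\theta_j-\theta_j)^2$. Take $\theta_j=\pm\min(b_j,\sigma/(2\sqrt n))$ for finitely many $j$, and $\theta_j=0$ otherwise. Changing one sign gives a Kullback--Leibler divergence of at most $1/2$. Assouad's lemma \cite[Chapter 2]{Ts} yields
\begin{equation}\label{assouad}
M_n\ge c\sum_j\min(b_j^2,\sigma^2/n).
\end{equation}

\emph{Step 2: a flow.} Let $\mathcal J=\{j:b_j^2>\sigma^2/n\}$, a finite set. If it is empty, (\ref{assouad}) suffices. Otherwise take $d>\max\mathcal J$ and put $\mathcal L=\{1,\dots,d\}\setminus\mathcal J$. Let $F$ be the maximum of $\sum F_{jl}$ over nonnegative arrays $(F_{jl})_{j\in\mathcal J,\,l\in\mathcal L}$ such that
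\begin{equation}\label{flow}
\sum_lF_{jl}\le b_j^2,\qquad F_{jl}\le\frac{b_j^2\lambda_l^2}{n(\lambda_j-\lambda_l)^2},\qquad\sum_jF_{jl}\le\frac{\sigma^2}n .
\end{equation}
By the max-flow min-cut theorem,
\[
F=\min_{S'\subset\mathcal L}\Big\{\frac{\sigma^2|S'|}n+\sum_{j\in\mathcal J}b_j^2\min\Big(1,\frac1n\sum_{l\in\mathcal L\setminus S'}\frac{\lambda_l^2}{(\lambda_j-\lambda_l)^2}\Big)\Big\}.
\]
Taking $S=\mathcal J\cup S'$ in (\ref{Phi}), with $S'$ optimal, we get
\[
\Phi_n\le\sum_j\min(b_j^2,\sigma^2/n)+F+\sum_{j\in\mathcal J}\frac{b_j^2}n\sum_{l>d}\frac{\lambda_l^2}{(\lambda_j-\lambda_l)^2}.
\]
The last term tends to zero as $d\to\infty$. In view of (\ref{assouad}), it remains to show that $M_n\ge F/5$.

\emph{Step 3: rotations.} Let $(F_{jl})$ be optimal and let $\beta=\sum_{j\in\mathcal J}b_j\lambda_j^{-1/2}\psi_j$. Let $U$ be Haar distributed on the rotations of $\mathrm{span}(\psi_1,\dots,\psi_d)$, extended by the identity. All pairs $(U\Gamma U^*,U\beta)$ belong to $\mathcal C(\lambda,b)$. Let $p_U$ be the joint density of the responses and of the first $d$ coordinates of the $N$ curves. The other coordinates are independent of these variables and their law does not depend on $U$.

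Write $\xi_j=\ip{X_0}{U\psi_j}/\sqrt{\lambda_j}$ and $\Delta=\hat Y-\ip{U\beta}{X_0}$. From now on expectations include $U$, and we may assume $\E\Delta^2<\infty$. Define
\[
t_{jl}=\frac{F_{jl}}{b_j}\sqrt{\frac{\lambda_j}{\lambda_l}},\qquad c_{jl}=\frac{F_{jl}(\lambda_j-\lambda_l)}{b_j\lambda_l},\qquad F_l=\sum_jF_{jl}.
\]
For $l\in\mathcal L$, let $A_l$ be the skew-symmetric operator with $A_l\psi_j=t_{jl}\psi_l$ for $j\in\mathcal J$ and $A_l\psi_l=-\sum_jt_{jl}\psi_j$, which vanishes on the other basis vectors. Let $\partial_l$ be the derivative at $t=0$ along $Ue^{tA_l}$, the data being fixed. Then
\[
\partial_l\Delta=-F_l\xi_l,\qquad\partial_l\xi_l=-\sum_jt_{jl}\sqrt{\lambda_j/\lambda_l}\;\xi_j,\qquad\partial_l\xi_j=t_{jl}\sqrt{\lambda_l/\lambda_j}\;\xi_l\quad(j\in\mathcal J).
\]
The log-density of $X_0$ is $-\frac12\sum_{j\le d}\xi_j^2$ up to a constant, so
\[
\partial_l\ln p_U=\xi_l\sum_jc_{jl}\xi_j+s_l ,
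\]
where $s_l$ is the score of the $n$ labelled observations. Each of them contributes an independent copy of $\xi_l(\sum_jc_{jl}\xi_j+F_l\varepsilon/\sigma^2)$. Given $U$, the variable $s_l$ is therefore centred, independent of $X_0$, and of variance $n(\sum_jc_{jl}^2+F_l^2/\sigma^2)$.

For fixed data, the Haar integral of $\partial_l(\Delta\,\xi_l\,p_U)$ is zero. We integrate this identity over the data, which is justified by the Cauchy--Schwarz inequality, and sum over $l$. This gives $F=\E[\Delta\Omega]$, where
\[
\Omega=\sum_l\xi_ls_l+\sum_{j,l}c_{jl}(\xi_l^2-1)\xi_j-\sum_j\frac{\xi_j}{b_j}\sum_lF_{jl}.
\]
The three sums are orthogonal. By (\ref{flow}),
\[
nc_{jl}^2\le F_{jl},\qquad nF_l^2/\sigma^2\le F_l,\qquad\Big(\sum_lF_{jl}\Big)^2\big/b_j^2\le\sum_lF_{jl}.
\]
Hence $\E\Omega^2\le2F+2F/n+F\le5F$. The Cauchy--Schwarz inequality gives $\E\Delta^2\ge F/5$. \qed

\appendix
\section{Proof of Lemma~\ref{lem:key}}

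We describe eigenvectors as zeros of a random map and count them with the Kac--Rice formula, a classical approach for random matrices (see Edelman \textit{et al.} \cite{EKS}). The Jacobian in this formula is hard to estimate. We only use that it is a quadratic polynomial in one parameter, and we compare with models where $x$ and $y$ are closer together.

\subsection{Eigenvectors as zeros}

Put $p=1/x$, $q=1/y$ and $A=\mathrm{diag}(p,q)$. Let $G$ be the matrix with columns $\xi,\eta$, so that the matrix of the lemma is $K_0+GA^{-1}G^\top$. Almost surely its eigenvalues are simple and differ from those of $K_0$, because each exception is the zero set of a nonzero polynomial in $G$.

For $\kappa$ outside the spectrum of $K_0$, write $R=(\kappa I-K_0)^{-1}$. For $\alpha\in\R/\pi\mathbb Z$ put
\[
e=(\cos\alpha,\sin\alpha)^\top,\qquad e'=(-\sin\alpha,\cos\alpha)^\top,\qquad g=Ge,\qquad h=Ge',
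\]
and $A_{11}=e^\top Ae$, $A_{12}=e'^\top Ae$, $A_{22}=e'^\top Ae'$.

If $(\kappa,v)$ is an eigenpair, the vector $\gamma=A^{-1}G^\top v$ is nonzero and satisfies $v=RG\gamma$ and $(G^\top RG-A)\gamma=0$. Conversely, each nonzero solution $\gamma$ of the last equation gives an eigenvector $RG\gamma$. Up to sign, eigenpairs thus correspond one to one to the zeros $(\kappa,\alpha)$ of $\Psi=(\Psi_1,\Psi_2)$, where
\[
\Psi_1=g^\top Rg-A_{11},\qquad\Psi_2=h^\top Rg-A_{12}.
\]
The correspondence is
\begin{equation}\label{corr}
r=|Rg|^{-1},\qquad v=rRg,\qquad\big(x\ip\xi v,\ y\ip\eta v\big)=r(\cos\alpha,\sin\alpha).
\end{equation}
We write $(r_i,\alpha_i)$ for the values attached to the $i$-th eigenpair. Then $W(x,y)=\E\sum_iw(\kappa_i)r_i^2$.

\subsection{The Kac--Rice formula}

At a zero of $\Psi$ we have $g\ne0$, since $A_{11}>0$. Also $\nabla_g\Psi_1=2Rg$, $\nabla_h\Psi_1=0$ and $\nabla_h\Psi_2=Rg$. So the derivative of $\Psi$ in $G$ is surjective there, and $\{(\kappa,\alpha,G):\Psi=0\}$ is a smooth manifold. The coarea formula, applied to its projections onto $G$ and onto $(\kappa,\alpha)$, gives for every measurable $\chi\ge0$
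\begin{equation}\label{KR}
\E\sum_{(\kappa,\alpha):\Psi=0}\chi=\iint\E\big[\chi\,|\det\partial_{\kappa,\alpha}\Psi|\,\delta_0(\Psi)\big]\,d\kappa\,d\alpha .
\end{equation}
Here $\delta_0(\Psi)$ stands for surface measure on $\{G:\Psi=0\}$ divided by the normal Jacobian of $G\mapsto\Psi$. This is the Kac--Rice formula (see \cite[Chapter 6]{AzW}).

We have $\partial_\kappa\Psi_1=-|Rg|^2$, $\partial_\alpha\Psi_1=2\Psi_2$ and $\partial_\alpha\Psi_2=h^\top Rh-A_{22}-\Psi_1$. At a zero, therefore,
\[
|\det\partial_{\kappa,\alpha}\Psi|=|Rg|^2\,|h^\top Rh-A_{22}| .
\]
For fixed $\alpha$, the vectors $g$ and $h$ are independent and standard Gaussian. Let $\varphi$ be the standard normal density. Given $g$, the variable $h^\top Rg=\ip hv/r$ has density $r\varphi(rA_{12})$ at the point $A_{12}$. On $\{\Psi_2=0\}$ we have $h=rA_{12}v+h_0$, with $h_0$ standard Gaussian in $v^\perp$. Finally, for $a>0$, the factor $|Rg|^2\delta_0(g^\top Rg-a)\,d\kappa$ defines a measure $\nu_a$ on pairs $(\kappa,g)$: under it, $g$ is standard Gaussian and $\kappa$ runs over the roots of $g^\top Rg=a$.

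Now put $\delta=|q-p|$ and $\epsilon=\sgn(q-p)$, and use the variable $s=\delta\sin^2\alpha$. Then
\[
A_{11}=p+\epsilon s,\qquad|A_{12}|=t_\delta(s):=\sqrt{s(\delta-s)},\qquad A_{22}=p+\epsilon\,t_\delta(s)^2/s,\qquad|ds|=2t_\delta(s)\,d\alpha .
\]
Define
\[
d\pi_s=w(\kappa)r^3\,d\nu_{p+\epsilon s},\qquad
J_s(t)=\E_{h_0}\big|(rtv+h_0)^\top R(rtv+h_0)-p-\epsilon t^2/s\big| .
\]
The function $J_s$ also depends on $(\kappa,g)$, and it is even in $t$ by the symmetry of $h_0$. The two values of $\alpha$ corresponding to each $s$ therefore contribute equally. For measurable $\chi\ge0$, (\ref{KR}) becomes
\begin{equation}\label{KR2}
\E\sum_iw(\kappa_i)r_i^2\,\chi(s_i,r_i)=\int_0^\delta\frac{ds}{t_\delta(s)}\int\chi(s,r)\,\varphi\big(rt_\delta(s)\big)\,J_s\big(t_\delta(s)\big)\,d\pi_s ,
\end{equation}
where $s_i=\delta\sin^2\alpha_i$. The essential point is that, for fixed $p$ and $\epsilon$, neither $\pi_s$ nor $J_s$ depends on $\delta$.

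\subsection{Averaging over the gap}

Let $\overline W$ be the supremum in the lemma. For $0<\delta'<\delta$, apply (\ref{KR2}) with $\chi=1$ to the model with parameters $1/p$ and $1/(p+\epsilon\delta')$. Both lie in $\mathcal I$, so the left-hand side is at most $\overline W$. Integrate over $\delta'$. For fixed $s$, substitute $t=t_{\delta'}(s)$, that is $\delta'=s+t^2/s$. By Tonelli's theorem,
\begin{equation}\label{avg}
\delta\,\overline W\ge\int_0^\delta\frac{2\,ds}s\int\Big(\int_0^{t_\delta(s)}\varphi(rt)J_s(t)\,dt\Big)d\pi_s .
\end{equation}

By scaling and the equivalence of norms in dimension three, every polynomial $Q$ of degree at most two satisfies $\int_0^{t_0/2}|Q|\ge c\,t_0|Q(t_0)|$ for all $t_0>0$. The same inequality holds for $J_s$, which is an average of moduli of such polynomials. Moreover, for $0\le t\le t_0/2$,
\[
\varphi(rt)\ge\varphi(rt_0/2)\ge c\,(rt_0)^2\varphi(rt_0).
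\]
With $t_0=t_\delta(s)$, the inner integral in (\ref{avg}) is thus at least $c\,t_0(rt_0)^2\varphi(rt_0)J_s(t_0)$. Since $t_0/s=(\delta-s)/t_0$, we recognize the right-hand side of (\ref{KR2}) for $\chi(s,r)=(\delta-s)(rt_\delta(s))^2$. As $\delta-s_i=\delta\cos^2\alpha_i$, this gives
\[
\overline W\ge c\;\E\sum_iw(\kappa_i)\,\delta^2r_i^4\sin^2\!\alpha_i\cos^2\!\alpha_i\cdot\cos^2\!\alpha_i .
\]
Exchanging the roles of $(x,\xi)$ and $(y,\eta)$ gives the same inequality with the last factor replaced by $\sin^2\alpha_i$. We add the two. By (\ref{corr}) and $\delta xy=|x-y|$,
\[
\delta^2r_i^4\sin^2\!\alpha_i\cos^2\!\alpha_i=(x-y)^2\ip\xi{v_i}^2\ip\eta{v_i}^2 ,
\]
and the lemma follows. \qed

\end{document}
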